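\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the Wasserstein smoothing inequalities\\ on compact spaces}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Borda and Cuenin bounded the Wasserstein distance $W_p$, $1\le p\le\infty$, between two probability measures by their Fourier coefficients, in settings ranging from the torus to general compact manifolds. We give a short proof of their inequalities, with the same or smaller constants. The smoothed measures are coupled by Moser's flow, whose velocity is estimated without Riesz transforms. One kernel gives all the inequalities with finitely many frequencies, and iterated ball averages give those for $W_\infty$. As an application, a spherical $t$-design in $\Sph^d$ is within $2(p+3d+2)/(t+1)$ of the uniform measure in $W_p$.
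\end{abstract}

\tableofcontents

\section{Introduction}

A smoothing inequality turns information on the Fourier transforms of two probability measures into a bound for their distance. The model is the inequality of Berry and Esseen for the Kolmogorov metric. This paper concerns its analogues for the Wasserstein metric $W_p$ on compact manifolds.

We recall the earlier work. The case $p=1$ was treated by Grabner and Tichy \cite{GT} on the sphere, by Bobkov and Ledoux \cite{BL} on the torus, and by Borda \cite{BOR1} on compact Lie groups. Graham \cite{GR} handled $p\ge2$ in dimension one. Brown and Steinerberger \cite{BS} and Borda \cite{BOR2} handled $p=2$ on compact manifolds. The whole range of $p$ was reached by Borda and Cuenin \cite{BC}, in ten theorems with explicit constants. These have since been applied in number theory by Borda and Giannoni \cite{BG} and by Rahimi \cite{RA}, who also gives a direct argument for $W_2$ and central measures on $\mathrm{SU}(2)$.

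The proof in \cite{BC} passes to a dual Sobolev norm through the Hamilton--Jacobi equation, following Ledoux \cite{LE}. Outside the group case it then needs, for $2<p<\infty$, the Riesz transform estimates of \cite{BA,BO}. Each space has its own kernels, and their analysis uses uniform bounds for Bessel functions and Jacobi polynomials, the wave equation, triple products of Gegenbauer polynomials and numerical maximization.

We prove the ten theorems without these tools and without using any result of \cite{BC}. Two of them are stated there with tacit assumptions, which we make explicit in Remark \ref{conventions}. There are four simplifications.
\begin{enumerate}[(a)]
\item We couple the smoothed measures by a flow. One computation covers $1\le p\le\infty$.
\item We interpolate the velocity field of the flow directly. On homogeneous spaces this removes the Riesz transform, and with it a factor $2(p-1)$. On general manifolds a short computation with Bochner's formula takes its place.
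\item One power of $(\sin x)/x$ serves as the kernel on the torus, on Lie groups and on the sphere. The geometry enters only through $|\sin sx|\le s|\sin x|$ for $s\in\mathbb N$.
\item For $W_\infty$ on the sphere we iterate averages over caps. The only estimate needed comes from the divergence theorem.
\end{enumerate}

Several ingredients are borrowed. The flow is Moser's \cite{MO}; for its use in bounding transport distances see \cite[Section 2.2]{AST}, and the related estimates in \cite{PE,HK}. The smoothing step, the identity \eqref{addition}, and the kernel for $W_\infty$ on the torus with its lower bound all appear in \cite{BC}. Generalized Jackson kernels \cite{DX}, the passage from a maximal torus to the group \cite{CK}, and infinite convolutions of averages \cite[Section 1.3]{HO} are classical. Lemma \ref{heatlemma} adapts the comparison argument of Cheeger and Yau \cite{CY}, and its second bound is from \cite{BOR2}. Lemma \ref{bochnerlemma} is modelled on the $L^p$ energy computations of Littlewood--Paley theory \cite{ST,BA}.

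Section \ref{results} states the results and compares the constants with those of \cite{BC}. Section \ref{approach} reduces everything to the choice of a kernel, and Section \ref{proofs} supplies the kernels.

Throughout, $M$ is a compact, connected Riemannian manifold of dimension $d\ge1$ without boundary, with distance $\rho$ and diameter $D$. The volume measure normalized to mass one is $\Vol$. Densities, $L^p$ norms, orthonormal bases and the heat kernel $P_t(x,y)$ all refer to $\Vol$. The Ricci curvature is at least $-(d-1)A$ with $A\ge0$, and we put
\[ a=(d-1)A,\qquad \beta=(d-1)\sqrt A . \]
The distance $W_p(\mu,\nu)$ is the infimum of the $L^p$ norm of $\rho$ over all couplings of $\mu$ and $\nu$. We write $1/p+1/q=1$ and $q_0=\min\{q,2\}$.

\section{Main results}\label{results}

In all statements, $\mu$ and $\nu$ are Borel probability measures on $M$, and $c\ge0$, $b\ge0$, $r>0$ are constants such that
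\[ \mu\ge c\,\Vol,\qquad \nu(B)\ge b\quad\text{for every closed ball $B$ of radius $r$}. \]
We assume $c>0$ if $p>1$, and also $b>0$ if $p=\infty$. Let $\kappa=1+(1-c)^{1/p}$ for $p<\infty$, and $\kappa=1+\mathds 1_{\{\mu\ne\Vol\}}$ for $p=\infty$. For $\eta\ge0$, put $\delta=\min\{b\eta,c\}$ and
\[ \Theta(\eta)=\int_0^1\frac{\mathrm ds}{((1-s)c+s\delta)^{1/q}}=
\begin{cases}1&\text{if }p=1,\\ p(c^{1/p}-\delta^{1/p})/(c-\delta)&\text{if }1<p<\infty,\\ (\log c-\log\delta)/(c-\delta)&\text{if }p=\infty,\end{cases} \]
with the limiting value when $\delta=c$. The function $\Theta$ is nonincreasing, and $\Theta(0)=pc^{-1/q}$ for $1<p<\infty$.

The heat kernel contributes the constants
\[ \eta_t=\inf_{\rho(x,y)\le r}P_t(x,y),\qquad \gamma_p=2\left(\frac{\Gamma((d+p)/2)}{\Gamma(d/2)}\right)^{1/p}. \]
If $A=0$, the Cheeger--Yau bound \cite{CY} gives
\begin{equation}\label{cy}
\eta_t\ge \mathrm{Volume}(M)\,(4\pi t)^{-d/2}e^{-r^2/(4t)} .
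\end{equation}
The number $\gamma_p$ is the $L^p$ norm of $\sqrt2|Z|$ for a standard Gaussian vector $Z$ in $\R^d$. Hence $\gamma_p\le\sqrt{2d}$ for $p\le2$. For every $p$, the inequality $\Gamma'/\Gamma\le\log$ and the concavity of $\log$ give $\gamma_p\le\sqrt{2d+p}$.

The other kernels contribute
\[ n(p,d)=\text{the least even integer}\ge\max\{p,2\}+3d-1,\qquad \Psi(x)=\prod_{j=1}^\infty\min\{1,2^j/x\}. \]
Thus $n(p,d)\le p+3d+2$. The sum $\sum_{j\ge1}(u-j)_+$ interpolates the convex function $u(u-1)/2$ linearly between the nonnegative integers, so
\begin{equation}\label{psi}
\Psi(2^u)\le 2^{-u(u-1)/2},\qquad u\ge0 .
\end{equation}

\subsection{Smoothing inequalities on the torus}

On $\R^d/\Z^d$, let $\widehat\mu(k)=\int e^{-2\pi i\langle k,x\rangle}\dd\mu(x)$. For weights $\omega_k\ge0$, put
\[ S(\omega)=\bigg(\sum_{k\in\Z^d\setminus\{0\}}\Big(\omega_k\frac{|\widehat\mu(k)-\widehat\nu(k)|}{2\pi|k|}\Big)^{q_0}\bigg)^{1/q_0}. \]

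\begin{thm}\label{torus} Let $M=\R^d/\Z^d$.
\begin{enumerate}[(i)]
\item For $1\le p<\infty$ and any integer $H\ge0$,
\[ W_p(\mu,\nu)\le\kappa\,\frac{n(p,1)\sqrt d}{\pi(H+1)}+\Theta(0)\,S\big(\mathds 1_{\{k\in[-H,H]^d\}}\big). \]
\item For $1\le p<\infty$ and $t>0$,
\[ W_p(\mu,\nu)\le\kappa\gamma_p\sqrt t+\Theta(\eta_t)\,S\big(e^{-4\pi^2|k|^2t}\big). \]
\item For $p=\infty$ and $T\ge5r$,
\[ W_\infty(\mu,\nu)\le\kappa T+\Theta\bigg(\frac{2^{d+1}\Gamma(d/2+1)}{27\pi^{d/2}T^d}\bigg)S(\omega),\qquad \omega_k=\Psi\Big(\frac{4\pi T|k|}{d+2}\Big)^{(d+1)/2}. \]
\end{enumerate}
\end{thm}

Part (i) implies \cite[Theorem 1]{BC}, since $n(p,1)/\pi=4/\pi<\sqrt2$ for $p\le2$ and $n(p,1)/\pi<(p+4)/\sqrt6$ for $p>2$. Part (ii) with \eqref{cy} is \cite[Theorem 2]{BC}. Part (iii) differs from \cite[Theorem 3]{BC} only in the weights. These equal $1$ there for $\pi T|k|<d+3$, and otherwise they equal $2^{-(d+1)XY/4}$, where
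\[ X=\log_2\frac{\pi T|k|}{d+3},\qquad Y=\log_2\frac{e^2\pi T|k|}{d+2}. \]
With $2^u=4\pi T|k|/(d+2)$ we have $XY\le(u-2)(u+1)\le u(u-1)$, so by \eqref{psi} our weights are no larger.

\subsection{Smoothing inequalities on compact Lie groups}

Let $G$ be a compact, connected Lie group with a bi-invariant metric. An irreducible unitary representation $\pi$ has dimension $d_\pi$, highest weight $w_\pi$ and Laplace eigenvalue $\lambda_\pi$. Let $\widehat\mu(\pi)=\int\pi(x)^*\dd\mu(x)$ and
\[ S(\omega)=\bigg(\sum_{\pi\text{ nontrivial}}d_\pi^2\Big(\omega_\pi\frac{\|\widehat\mu(\pi)-\widehat\nu(\pi)\|_{\mathrm{HS}}}{\sqrt{d_\pi\lambda_\pi}}\Big)^{q_0}\bigg)^{1/q_0}. \]

\begin{thm}\label{lie} Let $M=G$ and $1\le p<\infty$.
\begin{enumerate}[(i)]
\item For real $H>0$, we have $W_p(\mu,\nu)\le2\kappa\,n(p,d)/H+\Theta(0)\,S(\mathds 1_{\{|w_\pi|<H\}})$.
\item For $t>0$, we have $W_p(\mu,\nu)\le\kappa\gamma_p\sqrt t+\Theta(\eta_t)\,S(e^{-\lambda_\pi t})$.
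\end{enumerate}
\end{thm}

Part (ii) with \eqref{cy} gives \cite[Theorem 5]{BC}; see Remark \ref{conventions}. To compare (i) with \cite[Theorem 4]{BC}, let $r_G$ be the rank, $v$ the length of a shortest root and $\rho^+$ the half-sum of the positive roots. Put $x=p/(2r_G+2)$ and $y=d/p$. The first term in that theorem is at least
\[ \frac\kappa H\cdot\frac{8|\rho^+|+4v}{v}\,(r_G+3)\,2^{x+y}\ge\frac\kappa H\cdot8(r_G+3)2^{x+y}, \]
because $\langle2\rho^+,\alpha\rangle=|\alpha|^2$ for a simple root $\alpha$, whence $2|\rho^+|\ge v$. Our term is smaller: $x\le0.6\cdot2^x$ and $1+3y\le3\cdot2^y$ give
\[ 2n(p,d)\le4(r_G+1)x(1+3y)+4\le8(r_G+3)2^{x+y}. \]

\subsection{Smoothing inequalities on compact homogeneous spaces}

Suppose that the isometry group of $M$ is transitive. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $-\Delta$, and let $\phi_{\ell,m}$, $1\le m\le d_\ell$, be an orthonormal basis of the $\ell$th eigenspace. Put
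\[ e_\ell=\bigg(\sum_{m=1}^{d_\ell}\Big|\int\overline{\phi_{\ell,m}}\dd(\mu-\nu)\Big|^2\bigg)^{1/2},\qquad S(\omega)=\bigg(\sum_{\ell\ge1}d_\ell\Big(\frac{\omega_\ell e_\ell}{\sqrt{d_\ell\lambda_\ell}}\Big)^{q_0}\bigg)^{1/q_0}. \]

\begin{thm}\label{homog} For homogeneous $M$, $1\le p<\infty$ and $t>0$,
\[ W_p(\mu,\nu)\le\kappa(\gamma_p\sqrt t+\beta t)+\Theta(\eta_t)\,S(e^{-\lambda_\ell t}). \]
\end{thm}

For $A=0$ this gives \cite[Theorem 6]{BC}, without the factor $2(p-1)$ that appears there for $p>2$.

\begin{remark}\label{conventions}
We recover Theorems 5 and 6 of \cite{BC} under two assumptions that their proofs use tacitly. First, \eqref{cy} is used there without the factor $\mathrm{Volume}(M)$. This is legitimate when the volume is at least $1$; in general the factor is needed, since $P_t$ is a density with respect to a probability measure. Second, $A=0$ is taken there to hold on every compact homogeneous space. It holds for normal homogeneous metrics \cite{SA}, which include bi-invariant metrics and round spheres, but fails for some left-invariant metrics on $\mathrm{SU}(2)$ \cite{MI}. This is why Theorem \ref{homog} keeps the term $\beta t$.
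\end{remark}

\begin{thm}\label{sphere} Let $M$ be the unit sphere $\Sph^d$, $d\ge2$.
\begin{enumerate}[(i)]
\item For $1\le p<\infty$ and any integer $L\ge0$,
\[ W_p(\mu,\nu)\le\kappa\,\frac{2n(p,d)}{L+1}+\Theta(0)\,S(\mathds 1_{\{\ell\le L\}}). \]
\item For $p=\infty$ and $5r\le T\le\pi$,
\[ W_\infty(\mu,\nu)\le\kappa T+\Theta(T^{-d})\,S(\omega),\qquad\omega_\ell=\Psi\Big(\frac{T\ell}{5d}\Big)^2 . \]
\end{enumerate}
\end{thm}

Part (i) implies \cite[Theorem 7]{BC}, whose first term exceeds $4\kappa d(p+5)/L$. Part (ii) implies \cite[Theorem 8]{BC}, which requires $d\ge3$ and a narrower range of $T$. Indeed, the argument of $\Theta$ there is $T^{-d}$ times
\[ \frac{9^d}{114\,d!\,2^{d(d+1)/4}}\le\frac{4.5^d}{114\,d!}\le\frac{e^{4.5}}{114}<1 . \]
With $y=\log_2(T\ell)$, the weights there are $1$ for $y\le d+2$, and $43\cdot2^{-(y-4)(y-d-2)}$ otherwise. In the latter case $5d\le2^{(d+5)/2}$ and \eqref{psi} give
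\[ -\log_2\omega_\ell\ge\Big(y-\frac{d+5}2\Big)\Big(y-\frac{d+7}2\Big)=(y-4)(y-d-2)+\frac{(d-1)(d-3)}4, \]
so our weights are smaller.

\subsection{An application to spherical designs}

A finite subset of $\Sph^d$ is a $t$-design if its uniform probability measure integrates all polynomials of degree at most $t$ as $\Vol$ does.

\begin{cor} If $\nu$ is the uniform probability measure on a $t$-design in $\Sph^d$, $d\ge2$, then $W_p(\nu,\Vol)\le2(p+3d+2)/(t+1)$ for $1\le p<\infty$.
\end{cor}

\begin{proof} Take $\mu=\Vol$, $c=1$ and $L=t$ in Theorem \ref{sphere}(i). Then $\kappa=1$ and the sum vanishes.
\end{proof}

The bound in \cite[Corollary 9]{BC} is $14d\max\{d\log(100d),p\}/t$.

\subsection{Smoothing inequalities on compact Riemannian manifolds}

For general $M$, let $\phi_k$, $k\ge0$, be an orthonormal eigenbasis with $-\Delta\phi_k=\Lambda_k\phi_k$ and $\Lambda_0=0$. Let $\widehat\mu(k)=\int\overline{\phi_k}\dd\mu$ and $I_\ell=\{k:\ell\le\Lambda_k^{1/2}<\ell+1\}$. Let $K_W$ and $K_P$ be any constants such that
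\[ \sum_{k\in I_\ell}|\phi_k(x)|^2\le K_W(\ell+1)^{d-1},\qquad\|f\|_q\le K_P\|\nabla f\|_q \]
for all $x\in M$, all $\ell\ge0$ and all smooth real $f$ of mean zero. They exist by the local Weyl law \cite{SO} and the Poincar\'e inequality.

\begin{thm}\label{manifold} Let $t>0$ and $\sigma_k=e^{-\Lambda_kt}|\widehat\mu(k)-\widehat\nu(k)|$.
\begin{enumerate}[(i)]
\item For $1\le p\le2$, with $C_3=2^{3/2}\beta\sqrt{d+\beta D}/(3d)$,
\[ W_p(\mu,\nu)\le\kappa\sqrt{2dt}\,\big(1+C_3\sqrt t\big)^{1/2}+\Theta(\eta_t)\bigg(\sum_{k\ge1}\frac{\sigma_k^2}{\Lambda_k}\bigg)^{1/2}. \]
\item For $2<p<\infty$, with $C=K_W^{(p-2)/(2p)}\big(\sqrt{p-1}+\sqrt a\,K_P\big)$,
\begin{multline*}
W_p(\mu,\nu)\le\kappa\min\{\gamma_p\sqrt t+\beta t,D\}\\
+C\,\Theta(\eta_t)\bigg(\sum_{\ell\ge0}(\ell+1)^{\frac{(p-2)(d-1)}{2p-2}}\Big(\sum_{k\in I_\ell\setminus\{0\}}\frac{\sigma_k^2}{\Lambda_k+a}\Big)^{q/2}\bigg)^{1/q}.
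\end{multline*}
\end{enumerate}
\end{thm}

Part (i) is \cite[Theorem 10]{BC}. Part (ii) implies \cite[Theorem 11]{BC}, which has $3\sqrt6(p-1)$, or $2(p-1)$ if $A=0$, in place of $\sqrt{p-1}$. The first term there is
\[ \kappa\tau\big(1+2\beta e^{1+p/2+\beta D/2}\sqrt t\big)^{1/p},\qquad\tau=\sqrt{(2d+p)t}, \]
which is at least ours if $\tau\ge D$. If $\tau<D$, put $x=\beta t/\tau$, so that $\gamma_p\sqrt t+\beta t\le\tau(1+x)$ and $px\le\min\{\beta D,\beta\sqrt{pt}\}$. The inequalities $1+x\le2e^{(x-1)/2}$ and $\sqrt p\,2^p\le e^p$ then complete the comparison:
\[ (1+x)^p\le1+px(1+x)^p\le1+\beta e^{p/2+\beta D/2}\sqrt t . \]

\section{Approach}\label{approach}

By a \emph{kernel} we mean a smooth symmetric function $K\ge0$ on $M\times M$ with $\int K(x,y)\dd\Vol(x)=1$ for all $y$. We write $K\mu(x)=\int K(x,y)\dd\mu(y)$, and identify densities with measures. The \emph{dispersion rate} $D_p(K)$ is the supremum over $y$ of the $L^p$ norm of $\rho(\cdot,y)$ under the probability measure $K(\cdot,y)\Vol$.

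\subsection{Smoothing procedure and Moser's flow}

\begin{lem}\label{flowlemma} Let $1\le p\le\infty$. Let $K$ be a kernel such that $K(x,y)\ge\eta$ whenever $\rho(x,y)\le r$, where $\eta\ge0$, and $\eta>0$ if $p=\infty$. If $V$ is a smooth real vector field with $\dive V=K\mu-K\nu$, then
\[ W_p(\mu,\nu)\le\kappa D_p(K)+\Theta(\eta)\|V\|_p . \]
\end{lem}

\begin{proof} The coupling $K(x,y)\dd\Vol(x)\dd\nu(y)$ shows that $W_p(\nu,K\nu)\le D_p(K)$. Since $K\Vol=\Vol$, we can leave the part $c\Vol$ of $\mu$ in place and couple the rest, of mass $1-c$, in the same way. This gives $W_p(\mu,K\mu)\le(\kappa-1)D_p(K)$. It remains to compare the densities $f_0=K\mu\ge c$ and $f_1=K\nu\ge\delta=\min\{b\eta,c\}$.

We may assume that both are positive. This is automatic for $p=\infty$. For $p<\infty$, replace $f_i$ by $(1-\varepsilon)f_i+\varepsilon$ and $V$ by $(1-\varepsilon)V$, and let $\varepsilon\to0$ at the end.

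The densities $f_s=(1-s)f_0+sf_1$ satisfy the continuity equation $\partial_sf_s+\dive(f_s\cdot V/f_s)=0$. Hence the flow $\Phi_s$ of the smooth field $V/f_s$ carries $f_0$ to $f_s$. Bound $\rho(x,\Phi_1(x))$ by the length of the trajectory and apply Minkowski's inequality:
\[ W_p(f_0,f_1)\le\int_0^1\Big\|\frac V{f_s}\Big\|_{L^p(f_s\Vol)}\dd s=\int_0^1\Big\|\frac V{f_s^{1/q}}\Big\|_p\dd s\le\Theta(\eta)\|V\|_p . \qedhere \]
\end{proof}

\subsection{Hausdorff--Young inequalities}

The next lemma is F.~Riesz's form of the Hausdorff--Young inequality. Its usual proof applies to vector fields as well as functions.

\begin{lem}\label{hylemma} Let $V=\sum_jV_j$ be an orthogonal series of complex functions or vector fields, convergent in $L^2$, with $\|V_j\|_\infty\le\sqrt{N_j}\|V_j\|_2$. For $2\le p\le\infty$,
\[ \|V\|_p\le\Big(\sum_jN_j^{1-q/2}\|V_j\|_2^q\Big)^{1/q}. \]
\end{lem}

\begin{proof} By Fatou's lemma it suffices to treat finite sums of nonzero terms. Choose a measurable $e$ with $|e|\le1$ and $\langle V,e\rangle=|V|$ pointwise. Give the index $j$ mass $N_j$, and consider the map from sequences to scalar functions
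\[ z\longmapsto\Big\langle\sum_jz_j\sqrt{N_j}\,\frac{V_j}{\|V_j\|_2},\,e\Big\rangle . \]
It has norm at most $1$ from $\ell^2$ to $L^2$ and from $\ell^1$ to $L^\infty$. By the Riesz--Thorin theorem it has norm at most $1$ from $\ell^q$ to $L^p$. Take $z_j=\|V_j\|_2/\sqrt{N_j}$.
\end{proof}

Now let a group act transitively on $M$ by isometries. Let $L^2(M)=\bigoplus_j\mathcal H_j$ be an orthogonal decomposition into invariant subspaces, where $\mathcal H_j$ has dimension $N_j$, $-\Delta=\lambda_j$ on $\mathcal H_j$, and $\mathcal H_0$ consists of the constants. With an orthonormal basis $\phi_{j,m}$ of $\mathcal H_j$, put
\[ e_j^2=\sum_m\Big|\int\overline{\phi_{j,m}}\dd(\mu-\nu)\Big|^2,\qquad S(\omega)=\bigg(\sum_{j\ne0}N_j\Big(\frac{\omega_je_j}{\sqrt{N_j\lambda_j}}\Big)^{q_0}\bigg)^{1/q_0}. \]
The three sums $S(\omega)$ in Section \ref{results} are special cases. On the torus, each $\mathcal H_j$ is spanned by one exponential. On a Lie group it is spanned by the entries of one representation $\pi$, so that $N_j=d_\pi^2$ and $e_j^2=d_\pi\|\widehat\mu(\pi)-\widehat\nu(\pi)\|_{\mathrm{HS}}^2$. In the third case it is a full eigenspace.

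\begin{lem}\label{masterlemma} Let $p$, $K$ and $\eta$ be as in Lemma \ref{flowlemma}. Suppose that $K$ acts on each $\mathcal H_j$ as a scalar of modulus at most $\omega_j$. Then
\[ W_p(\mu,\nu)\le\kappa D_p(K)+\Theta(\eta)S(\omega). \]
\end{lem}

\begin{proof} The function $\sum_m|\phi_{j,m}|^2$ does not depend on the basis, so it is invariant and hence constant. Integrating it, and then applying $\Delta$ to it, we obtain
\begin{equation}\label{addition}
\sum_m|\phi_{j,m}|^2=N_j,\qquad\sum_m|\nabla\phi_{j,m}|^2=N_j\lambda_j .
\end{equation}
Let $h_j$ be the component of $h=K\mu-K\nu$ in $\mathcal H_j$, so that $h_0=0$ and $\|h_j\|_2\le\omega_je_j$. The field $V=\nabla\Delta^{-1}h$ is the sum of the fields $V_j=-\nabla h_j/\lambda_j$. By Green's formula these are orthogonal and $\|V_j\|_2=\|h_j\|_2/\sqrt{\lambda_j}$. By \eqref{addition} and the Cauchy--Schwarz inequality, $\|V_j\|_\infty\le\sqrt{N_j}\|V_j\|_2$. Lemma \ref{hylemma} gives $\|V\|_p\le\|V\|_{\max\{p,2\}}\le S(\omega)$, and Lemma \ref{flowlemma} finishes the proof.
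\end{proof}

A kernel is a contraction on $L^\infty$, so these scalars always have modulus at most $1$.

\subsection{Dispersion rate of the heat kernel}

We use the Laplacian comparison theorem \cite{WE} in the following form. Let $h$ be a smooth radial function on $\R^d$, nondecreasing in the radius, and write $h(\rho)$ for its value at radius $\rho=\rho(\cdot,y)$. Then, in the sense of distributions on $M$,
\begin{equation}\label{comparison}
\Delta\big(h(\rho)\big)\le\big(\Delta_{\R^d}h+\beta|\nabla h|\big)(\rho).
\end{equation}

\begin{lem}\label{heatlemma} For $1\le p<\infty$ and $t>0$, we have $D_p(P_t)\le\gamma_p\sqrt t+\beta t$. Moreover $D_2(P_t)^2\le2dt(1+C_3\sqrt t)$, with $C_3$ as in Theorem \ref{manifold}.
\end{lem}

\begin{proof} For $X\in\R^d$, let $h_s(X)=\mathbb E\,(|X+\sqrt{2s}Z|+\beta s)^p$, with $Z$ standard Gaussian. For $s>0$ this function is smooth, radial and convex, hence nondecreasing in the radius. It satisfies
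\[ \partial_sh_s=\Delta_{\R^d}h_s+\beta p\,\mathbb E\,(|X+\sqrt{2s}Z|+\beta s)^{p-1}\ge\Delta_{\R^d}h_s+\beta|\nabla h_s| . \]
By \eqref{comparison} and the heat equation, $s\mapsto\int P_{t-s}(\cdot,y)h_s(\rho)\dd\Vol$ is nondecreasing on $(0,t)$. Its limits at the two ends give
\[ \int P_t(\cdot,y)\rho^p\dd\Vol\le h_t(0)\le(\gamma_p\sqrt t+\beta t)^p . \]

Next let $g(t)=\int P_t(\cdot,y)\rho^2\dd\Vol$. Taking $h=|X|^2$ in \eqref{comparison} gives $g'\le2d+2\beta\min\{D,\sqrt g\}$. Hence $g\le2(d+\beta D)t$. Substituting this in $g'\le2d+2\beta\sqrt g$ and integrating proves the second claim.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Homogeneous spaces and the heat kernel}

\begin{proof}[Proof of Theorems \ref{torus}(ii), \ref{lie}(ii) and \ref{homog}] Apply Lemmas \ref{masterlemma} and \ref{heatlemma} with $K=P_t$, which acts on $\mathcal H_j$ as $e^{-\lambda_jt}$. For flat and bi-invariant metrics we can take $\beta=0$.
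\end{proof}

\subsection{Torus, Lie groups and sphere with $1\le p<\infty$}

\begin{lem}\label{jacksonlemma} Let $1\le p<\infty$, $1\le m\le d$, $\Omega>0$ and $n=n(p,d)$. Put
\[ F(X)=\bigg(\frac{\sin(\Omega|X|/n)}{\Omega|X|/n}\bigg)^n,\qquad X\in\R^m . \]
Then $F\ge0$, and $\int F(X)e^{-i\langle\xi,X\rangle}\dd X=0$ for $|\xi|\ge\Omega$. If $J\ge0$ is bounded and satisfies $J(sX)\le s^{d-m}J(X)$ for all $X$ and all positive integers $s$, then
\[ \int|X|^pFJ\dd X\le\Big(\frac{2n}\Omega\Big)^p\int FJ\dd X . \]
\end{lem}

\begin{proof} The function $F$ is a power series in $\sum X_i^2$. Its entire extension satisfies $|F(z)|\le e^{\Omega|\mathrm{Im}\,z|}$, because $|\mathrm{Im}(\sum z_i^2)^{1/2}|\le|\mathrm{Im}\,z|$. By the Paley--Wiener theorem \cite[Theorem 7.3.1]{HO}, its Fourier transform is supported in $|\xi|\le\Omega$. The transform is continuous since $n>m$, so it vanishes on the boundary too.

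For the moment bound we may assume $p\ge2$ by H\"older's inequality, and $\Omega=n$ by scaling. Let $\sigma(R)=\int_{|X|\le R}J\dd X$. For $R\ge2$, the hypothesis gives $\sigma(R)\le\lceil R\rceil^d\sigma(1)\le(3R/2)^d\sigma(1)$. Put $k=n-p\ge2d$. Then
\[ \int_{|X|>2}|X|^pFJ\dd X\le\int_{|X|>2}|X|^{-k}J\dd X\le\int_2^\infty\frac{k\,\sigma(R)}{R^{k+1}}\dd R\le2\cdot3^d\,2^{p-n}\sigma(1). \]
On the other hand, the unit ball alone gives
\[ \int_{|X|\le2}(2^p-|X|^p)FJ\dd X\ge\tfrac34\,2^p(\sin1)^n\sigma(1). \]
Thus $\int(2^p-|X|^p)FJ\dd X\ge0$ provided $(2\sin1)^n\ge8\cdot3^{d-1}$. This holds because $n\ge4+3(d-1)$, $(2\sin1)^4>8$ and $(2\sin1)^3>3$.
\end{proof}

In particular, the periodization of $F$ over any lattice in $\R^m$ is an even, nonnegative trigonometric polynomial whose frequencies satisfy $|\xi|<\Omega$. In each of the next three proofs we normalize it to get a kernel, and conclude by Lemma \ref{masterlemma} with $\eta=0$.

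\begin{proof}[Proof of Theorem \ref{torus}(i)] Use Lemma \ref{jacksonlemma} in dimension one, with $J=1$, $\Omega=2\pi(H+1)$ and exponent $\bar p=\max\{p,2\}$. Let $f$ be the normalized periodization of $F$ over $\Z$, and let $K(x,y)=\prod_if(x_i-y_i)$. Its frequencies $k$ lie in $[-H,H]^d$. The triangle inequality in $L^{\bar p/2}$, applied to the sum of the squared coordinates, gives $D_p(K)\le2n(p,1)\sqrt d/\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}(i)] Let $\mathfrak t\cong\R^m$ be the Lie algebra of a maximal torus, and take $\Omega=H$. The periodization $f$ of $F$ over the kernel of $\exp|_{\mathfrak t}$ is invariant under the Weyl group. It is therefore a linear combination of sums of $e^{iw(X)}$ over Weyl orbits of weights with $|w|<H$. On the maximal torus, the character $\chi_\pi$ is the orbit sum of $w_\pi$ plus orbit sums of shorter weights. By induction on $|w|$, the function $f$ extends to a linear combination of the $\chi_\pi$ with $|w_\pi|<H$. The extension is nonnegative and invariant under inversion, as every element of $G$ is conjugate to one in the torus.

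Let $K(x,y)$ be the normalized multiple of $f(xy^{-1})$. By Schur orthogonality it acts on the entries of $\pi$ as a scalar, which vanishes if $|w_\pi|\ge H$. Weyl's integration formula \cite{BOU} says that a central function is integrated over $G$ by integrating it over the maximal torus against a constant multiple of
\[ J(X)=\prod_{\alpha>0}\sin^2(\alpha(X)/2). \]
There are $(d-m)/2$ positive roots $\alpha$. Since $|\sin sx|\le s|\sin x|$ for $s\in\mathbb N$, the function $J$ satisfies the hypothesis of Lemma \ref{jacksonlemma}. Unfolding the periodization and using $\rho(\exp X,1)\le|X|$, we get
\[ D_p(K)^p\le\frac{\int_{\mathfrak t}|X|^pFJ\dd X}{\int_{\mathfrak t}FJ\dd X}\le\Big(\frac{2n(p,d)}H\Big)^p . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}(i)] Take $m=1$, $\Omega=L+1$ and $J(X)=|\sin X|^{d-1}$, the density of polar coordinates. The periodization $f$ of $F$ over $2\pi\Z$ is a polynomial of degree at most $L$ in $\cos X$. Let $K(x,y)$ be the normalized multiple of $f(\rho(x,y))$. By the Funk--Hecke formula it acts on the $\ell$th eigenspace as a scalar, which vanishes for $\ell>L$. Unfolding as above gives $D_p(K)\le2n(p,d)/(L+1)$.
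\end{proof}

\subsection{Torus and sphere with $p=\infty$}

Consider a random walk whose steps are uniform in balls of radii $s_0,s_1,\ldots$, where $\sum s_i=T$. On the torus, a step adds a uniform vector from a Euclidean ball. On the sphere, it moves to a uniform point of the cap centred at the current position. The walk converges to a point within distance $T$ of its start.

A step of radius $s$ acts on $\mathcal H_j$ as a real scalar $m_s(j)$ with $|m_s(j)|\le1$. The whole walk therefore acts as $\prod_im_{s_i}(j)$, and the order of the steps does not matter. Below, these products decay faster than any power of $\lambda_j$. So the law of the limit is given by a smooth kernel $K$ with $D_\infty(K)\le T$. To apply Lemma \ref{masterlemma}, we need an upper bound for the products and a lower bound for $K(x,y)$ when $\rho(x,y)\le T/5$.

\begin{proof}[Proof of Theorem \ref{sphere}(ii)] Use the radius $3T/5$ once, and each radius $2^{-j}T/5$, $j\ge1$, twice.

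Fix $\ell\ge1$ and $y\in\Sph^d$, and let $B$ be the cap of radius $s$ about $y$. The eigenfunction $\zeta=d_\ell^{-1}\sum_m\overline{\phi_{\ell,m}(y)}\phi_{\ell,m}$ satisfies $\zeta(y)=1$ and $|\nabla\zeta|\le\sqrt{\lambda_\ell}$ by \eqref{addition}. Thus $m_s(\ell)$ is the mean of $\zeta=-\Delta\zeta/\lambda_\ell$ over $B$, and the divergence theorem gives
\[ |m_s(\ell)|\le\frac1{\sqrt{\lambda_\ell}}\cdot\frac{\sin^{d-1}s}{\int_0^s\sin^{d-1}u\dd u}\le\frac d{s\ell}. \]
Here we used $\lambda_\ell\ge\ell^2$ and $\sin u\ge(u/s)\sin s$. The product of the multipliers is therefore at most $\Psi(T\ell/(5d))^2$ in modulus.

Now perform the long step last. The other steps move at most $2T/5$ in total. So for $\rho(x,y)\le T/5$, the value $K(x,y)$ is the reciprocal of the measure of a cap of radius $3T/5$. This measure is at most $T^d$, because $\int_0^\pi\sin^{d-1}u\dd u\ge2/d$. Hence we can take $\eta=T^{-d}$.
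\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}(iii)] Use the radii $2^{-j}T$, $j\ge1$. With $\alpha=(d-1)/2$ and $z=2\pi s|k|$, the multiplier of one step is
\[ m_s(k)=\frac{\Gamma(d/2+1)}{\sqrt\pi\,\Gamma(\alpha+1)}\int_{-1}^1(1-x^2)^\alpha e^{izx}\dd x . \]
Suppose $z\ge(d+2)/2$. Move the contour to the rays $x=\pm1+iy$, $y\ge0$. There $|1-x^2|=y\sqrt{4+y^2}\le2ye^{y/4}$, and $z-\alpha/4\ge3z/4$. Hence
\[ |m_s(k)|\le\frac{\Gamma(d/2+1)}{\sqrt\pi}\Big(\frac8{3z}\Big)^{(d+1)/2}\le\Big(\frac{d+2}{2z}\Big)^{(d+1)/2}. \]
The last step uses $8<3e$ and Stirling's bound $\Gamma(d/2+1)\le\sqrt{2\pi}\,e^{-4/9}\big(\frac{d+2}{2e}\big)^{(d+1)/2}$, in which $\sqrt2\,e^{-4/9}<1$. For smaller $z$ the final bound is trivial. So the product of the multipliers is at most $\omega_k$ in modulus.

Let $Y\in\R^d$ be the sum of all steps but the first. Then $\mathbb E|Y|^2\le\sum_{j\ge2}4^{-j}T^2=T^2/12$, so $|Y|\le3T/10$ with probability at least $2/27$. On this event, the ball of radius $T/2$ about $Y$ contains the ball of radius $T/5$ about $0$. Hence we can take $\eta$ to be $2/27$ divided by the volume of a Euclidean ball of radius $T/2$, which is the stated value.
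\end{proof}

\subsection{Compact Riemannian manifolds}

Let $2<p<\infty$ and $N_\ell=K_W(\ell+1)^{d-1}$. Let $\Pi_\ell$ be the projection onto the span of the $\phi_k$, $k\in I_\ell$. For smooth $g$, Lemma \ref{hylemma} gives
\[ \|g\|_p\le\mathcal F(g):=\Big(\sum_\ell N_\ell^{1-q/2}\|\Pi_\ell g\|_2^q\Big)^{1/q}. \]
A spectral multiplier of modulus at most $1$ does not increase $\mathcal F$. Write $\mathcal L=a-\Delta$, acting on functions of mean zero. The following lemma replaces the Riesz transform.

\begin{lem}\label{bochnerlemma} If $u$ is smooth, real and of mean zero, then $\|\nabla u\|_p\le\sqrt{p-1}\,\mathcal F(\mathcal L^{1/2}u)$.
\end{lem}

\begin{proof} Assume $u\ne0$. Put $u_s=e^{-s\mathcal L}u$, $V=\nabla u_s$ and $w=\mathcal Lu_s$, and set
\[ I=-\frac1p\frac{\mathrm d}{\mathrm ds}\|V\|_p^p=\int|V|^{p-2}\langle V,\nabla w\rangle,\qquad Y^2=\int|V|^{p-2}\big|\nabla|V|\big|^2,\qquad Q=\|V\|_p^{(p-2)/2}\mathcal F(w). \]
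Since $p>2$, the function $|V|^p$ is $C^2$ and the field $|V|^{p-2}V$ is $C^1$. Integrands containing $|V|^{p-2}$ are taken to be zero where $V=0$.

Bochner's formula and the Ricci bound give $\frac12\Delta|V|^2\ge|\nabla V|^2-\langle V,\nabla w\rangle$. As $|\nabla V|\ge|\nabla|V||$, it follows that
\[ \frac1p\Delta|V|^p\ge|V|^{p-2}\Big((p-1)\big|\nabla|V|\big|^2-\langle V,\nabla w\rangle\Big). \]
Integrating gives $(p-1)Y^2\le I$. On the other hand, $\|w\|_p$ and $\|\Delta u_s\|_p$ are both at most $\mathcal F(w)$. Integration by parts and H\"older's inequality therefore give
\[ I\le\int|V|^{p-2}|w|\Big(|\Delta u_s|+(p-2)\big|\nabla|V|\big|\Big)\le Q^2+(p-2)QY . \]
The two inequalities force $Y\le Q$, and so $I\le(p-1)Q^2$. This means that
\[ -\frac{\mathrm d}{\mathrm ds}\|\nabla u_s\|_p^2\le2(p-1)\mathcal F(\mathcal Lu_s)^2 . \]
Integrate over $s>0$, noting that $\nabla u_s\to0$, and apply Minkowski's inequality in $L^{2/q}(\mathrm ds)$:
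\[ \|\nabla u\|_p^2\le(p-1)\bigg(\sum_\ell N_\ell^{1-q/2}\Big(2\int_0^\infty\|\Pi_\ell\mathcal Lu_s\|_2^2\dd s\Big)^{q/2}\bigg)^{2/q}. \]
The inner bracket equals $\|\Pi_\ell\mathcal L^{1/2}u\|_2^2$, since $2\int_0^\infty\lambda^2e^{-2\lambda s}\dd s=\lambda$ for $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}] We apply Lemma \ref{flowlemma} with $K=P_t$. The first terms in both parts come from Lemma \ref{heatlemma} and the trivial bound $D_p(P_t)\le D$. Let $h=P_t\mu-P_t\nu$, so that $|\widehat h(k)|=\sigma_k$. For $p\le2$, take $V=\nabla\Delta^{-1}h$. Then $\|V\|_p^2\le\|V\|_2^2=\sum_{k\ge1}\sigma_k^2/\Lambda_k$, which proves (i).

For $p>2$, let $u=\mathcal L^{-1}h$, so that $h=-\dive\nabla u+au$. We claim that for every $\varepsilon>0$ there is a smooth field $U$ with
\[ \dive U=au,\qquad\|U\|_p\le K_P\|au\|_p+\varepsilon . \]
Given the claim, take $V=U-\nabla u$. Since $\|au\|_p\le\mathcal F(au)\le\sqrt a\,\mathcal F(\mathcal L^{1/2}u)$, Lemma \ref{bochnerlemma} yields
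\[ \|V\|_p\le\big(\sqrt{p-1}+\sqrt a\,K_P\big)\,\mathcal F(\mathcal L^{-1/2}h)+\varepsilon . \]
Writing out $\mathcal F$ and letting $\varepsilon\to0$ gives (ii).

The claim is trivial if $au=0$. In general it is the dual form of the Poincar\'e inequality. Let $R=K_P\|au\|_p>0$, and let $\mathcal C$ be the convex set of all $\dive U$ with $U$ smooth and $\|U\|_p\le R$. If $au$ were outside the closure of $\mathcal C$ in $L^p$, the Hahn--Banach theorem would give $f\in L^q$, which we may take of mean zero, with
\[ \int f\,au\dd\Vol>\sup_{g\in\mathcal C}\int fg\dd\Vol=R\|\nabla f\|_q . \]
Then $f$ lies in the Sobolev space $W^{1,q}$, to which the Poincar\'e inequality extends by density. The left side is thus at most $R\|\nabla f\|_q$, a contradiction. So we can choose a smooth $U$ with $\|U\|_p\le R$ and $g=au-\dive U$ as small as we like in $L^p$, and then add $\nabla\Delta^{-1}g$ to $U$. This correction is small in $L^p$ by Schur's test, because the gradient of the Green function is $O(\rho^{1-d})$ \cite[Theorem 4.13]{AU}.
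\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan, \emph{A PDE approach to a 2-dimensional matching problem}, Probab. Theory Related Fields 173 (2019).

\bibitem{AU} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.

\bibitem{BA} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Springer, 1987.

\bibitem{BO} R. Ba\~nuelos and A. Os\c{e}kowski, \emph{Sharp martingale inequalities and applications to Riesz transforms on manifolds, Lie groups and Gauss space}, J. Funct. Anal. 269 (2015).

\bibitem{BL} S. Bobkov and M. Ledoux, \emph{A simple Fourier analytic proof of the AKT optimal matching theorem}, Ann. Appl. Probab. 31 (2021).

\bibitem{BOR1} B. Borda, \emph{Berry--Esseen smoothing inequality for the Wasserstein metric on compact Lie groups}, arXiv:2005.04925.

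\bibitem{BOR2} B. Borda, \emph{Empirical measures and random walks on compact spaces in the quadratic Wasserstein metric}, arXiv:2110.00295.

\bibitem{BC} B. Borda and J.-C. Cuenin, \emph{Smoothing inequalities for transport metrics in compact spaces}, arXiv:2510.21380.

\bibitem{BG} B. Borda and F. Giannoni, \emph{Equidistribution of number theoretic point sets in the torus and the sphere in Wasserstein metric and $L^2$ discrepancy}, arXiv:2610.10881.

\bibitem{BOU} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 7--9}, Springer, 2005.

\bibitem{BS} L. Brown and S. Steinerberger, \emph{On the Wasserstein distance between classical sequences and the Lebesgue measure}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{CK} D. Cartwright and K. Kucharski, \emph{Jackson's theorem for compact connected Lie groups}, J. Approx. Theory 55 (1988).

\bibitem{CY} J. Cheeger and S.-T. Yau, \emph{A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981).

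\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{GT} P. Grabner and R. Tichy, \emph{Spherical designs, discrepancy and numerical integration}, Math. Comp. 60 (1993).

\bibitem{GR} C. Graham, \emph{Irregularity of distribution in Wasserstein distance}, J. Fourier Anal. Appl. 26 (2020).

\bibitem{HK} K. Hamm and V. Khurana, \emph{Structured approximations of measures}, arXiv:2310.09149.

\bibitem{HO} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{LE} M. Ledoux, \emph{On optimal matching of Gaussian samples}, Zap. Nauchn. Sem. POMI 457 (2017).

\bibitem{MI} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976).

\bibitem{MO} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).

\bibitem{PE} R. Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localisation of Wasserstein distance}, arXiv:1104.4631.

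\bibitem{RA} A. M. Rahimi, \emph{Wasserstein rates of all orders for the Sato--Tate law of Kloosterman sums}, arXiv:2610.16169.

\bibitem{SA} H. Samelson, \emph{On curvature and characteristic of homogeneous spaces}, Michigan Math. J. 5 (1958).

\bibitem{SO} C. Sogge, \emph{Hangzhou Lectures on Eigenfunctions of the Laplacian}, Princeton University Press, 2014.

\bibitem{ST} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

\bibitem{WE} G. Wei, \emph{Manifolds with a lower Ricci curvature bound}, Surveys in Differential Geometry XI, International Press, 2007.

\end{thebibliography}

\end{document}
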